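\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\be}{\mathbf e}
\newcommand{\bU}{\mathbf U}
\newcommand{\opsi}{\overline\psi}
\newcommand{\cR}{\mathcal R}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[The exact range of fluxes at half-filling]{The Exact Range of Magnetic Fluxes for Analyticity down to Zero Temperature in Many-Electron Systems at Half-Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

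\begin{abstract}
We determine the chessboard flux configurations on a periodic hyper-cubic lattice of dimension $d\ge2$ for which the free energy density of weakly interacting electrons at half-filling is analytic in a domain independent of the volume and the temperature. Kashima proved this property under a quantitative restriction on the fluxes. We prove that it holds for all the interactions in his class if and only if an explicit matrix, linear in $\xi\in\R^d$, is invertible for every $\xi\ne0$. In three dimensions the condition says that the three fluxes are non-zero and that their absolute values add up to more than $\pi$. The positive part of the result holds for merely summable interactions without spin symmetry. The restriction $\beta\lesssim L$ between the inverse temperature and the size of the lattice is removed if the free Hamiltonian has no zero mode. Otherwise it is replaced by $\beta\lesssim L^d$, which we show to be optimal.
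\end{abstract}

\maketitle
\tableofcontents

\section{The model and the main results}

\subsection{Introduction}
Convergent expansions for gapless electrons in dimension larger than one usually stop at a positive temperature which depends on the coupling. Semi-metals are an exception. Giuliani and Mastropietro \cite{GM} showed that the free energy density of the half-filled Hubbard model on the honeycomb lattice is analytic in a disk which does not shrink with the temperature. Ground states have since been constructed for Weyl semi-metals \cite{M}, for bilayer graphene \cite{GJ} and, at the level of the energy density, for the square lattice with flux $\pi$ \cite{K1}. The half-filled square lattice without flux has a nested Fermi surface and behaves differently \cite{AMR}. There are also Lee--Yang theorems for Fermions \cite{RMZT}, but they concern zeros in an external field rather than in the coupling constants.

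The closest earlier result is Kashima's theorem \cite[Theorem 1.6]{K2}. It treats the hyper-cubic lattice of side $2L$ in any dimension $d\ge2$, with a flux $\pm\theta_{jk}$ which alternates over the plaquettes of each $(j,k)$-plane. With $\theta_{kj}:=\theta_{jk}$, its assumption on the fluxes is
\begin{equation}\label{eq_K}
\Theta:=\frac12\max_j\sum_{k\ne j}|1+e^{i\theta_{jk}}|<1.
\end{equation}
The interaction must have a bounded degree, a stretched exponential decay and several symmetries. The conclusion is that the free energy density is analytic in a fixed polydisk whenever $L\ge t\beta$, where $t$ is the largest hopping amplitude, and that it converges there as $L\to\infty$ and then $\beta\to\infty$.

In this paper we find the exact set of fluxes for which this conclusion is true. We call them elliptic. For every $d\ge3$ they form a strictly larger set than \eqref{eq_K}. For example, if $d=3$ and all the fluxes equal $\theta\in[0,\pi]$, then \eqref{eq_K} requires $\theta>2\pi/3$, whereas the true threshold is $\theta>\pi/3$. For every non-elliptic flux, including the borderline ones, we construct an interaction which satisfies all the assumptions of \cite{K2} and for which the conclusion fails. In the elliptic case we also enlarge the class of interactions, improve the dependence of the radius on the parameters, and find the optimal relation between $\beta$ and $L$.

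The positive result is proved by a multi-scale integration in which the quadratic terms are moved into the covariance at each step, as in \cite{GM,K1,K2}. We use the tree expansion of Salmhofer and Wieczerkowski \cite{SW}. The determinant bounds of Pedra and Salmhofer \cite{PS} and of Bru and Pedra \cite{BP} let us integrate the large Matsubara frequencies in one step. Since the interaction is only summable, we cannot put weights in our norms. Instead we read off the first moment of the self-energy from its behavior under gauge transformations, in the spirit of a Ward identity. The integration is needed only to exclude zeros of the partition function. The limits then follow from Vitali's theorem.

The converse rests on a different argument. For a non-elliptic flux we find a local interaction which moves a zero-energy mode at first order. The $n$-th Taylor coefficient of a certain correlation function then grows like $\beta^n$ in momentum space. This function is not gauge invariant, but its square is the expectation of an allowed interaction between the two spins. Uniform analyticity would therefore bound it for complex couplings, and this bound contradicts the growth of the coefficients.

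The rest of this section defines the model and states the results. Section \ref{sec_form} sets up the Grassmann integral. Section \ref{sec_RG} treats the elliptic fluxes and Section \ref{sec_conv} the non-elliptic ones. Appendix \ref{app} makes the criterion explicit in dimensions two and three.

\subsection{Hamiltonians}
Let $d\ge2$, $L\ge2$ and $\Lambda:=(\Z/2L\Z)^d$. Let $\psi_{x\sigma},\psi^*_{x\sigma}$ $(x\in\Lambda,\ \sigma\in\{\ua,\da\})$ be the Fermionic annihilation and creation operators, and set $n_{x\sigma}:=\psi^*_{x\sigma}\psi_{x\sigma}$. We write $\be_1,\dots,\be_d$ for the standard basis and $[x]\in\{0,1\}^d$ for $x$ modulo $2$. Fix $t_1,\dots,t_d>0$ and put $t:=\max_jt_j$. The free Hamiltonian is
\[
H_0:=\sum_{x,\sigma}\sum_{j=1}^d\big(t_je^{i\varphi_j(x)}\psi^*_{x+\be_j,\sigma}\psi_{x\sigma}+\text{h.c.}\big).
\]
The real phases are required to satisfy, modulo $2\pi$,
\begin{equation}\label{eq_flux}
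\begin{split}
&\varphi_j(x)+\varphi_k(x+\be_j)-\varphi_j(x+\be_k)-\varphi_k(x)=(-1)^{x_j+x_k}\theta_{jk}\quad(j<k),\\
&\sum_{m=0}^{2L-1}\varphi_j(x+m\be_j)=\pi\varepsilon_j^L,
\end{split}
\end{equation}
with given $\theta_{jk}\in[-\pi,\pi]$ and $\varepsilon^L_j\in\{0,1\}$. We call $L$ \emph{resonant} if $\varepsilon^L_j=L$ (mod $2$) for all $j$.

Define hermitian unitary matrices $\gamma_j$, indexed by $\{0,1\}^d$, by
\[
\gamma_j(\rho,\rho'):=1_{\rho'=[\rho+\be_j]}\exp\Big(i(2\rho_j-1)\sum_{l<j}\rho_l\theta_{lj}\Big),
\]
and set $M(\xi):=\sum_j\xi_j\gamma_j$. We call the flux $(\theta_{jk})$ \emph{elliptic} if
\[
\det M(\xi)\ne0\qquad(\forall\xi\in\R^d\setminus\{0\}).
\]
This is equivalent to the positivity of
\[
v:=\frac1t\min_{|\xi|=1}\min_{\|w\|=1}\|M(t_1\xi_1,\dots,t_d\xi_d)w\|\in[0,1].
\]
We will see that for an elliptic flux $H_0$ has zero modes exactly when $L$ is resonant.

An interaction is an operator of the form
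\[
V=V_0+\sum_{m\ge1}\ \sum_{\mathbf i,\mathbf j\in(\Lambda\times\{\ua,\da\})^m}V_m(\mathbf i,\mathbf j)\,\psi^*_{i_1}\cdots\psi^*_{i_m}\psi_{j_1}\cdots\psi_{j_m},
\]
with $V_m$ anti-symmetric in $\mathbf i$ and in $\mathbf j$. Let $|V_m|$ be the largest value of the sum of $|V_m(\mathbf i,\mathbf j)|$ with one of the $2m$ variables held fixed. Set $\|V\|_{(s)}:=\sum_{m\ge1}s^m|V_m|$. The \emph{inversion} is the $*$-automorphism $\psi_{x\sigma}\mapsto\psi_{-x,\sigma}$. The \emph{reversal} is the linear map which reverses the order of the factors in every product of the operators $\psi,\psi^*$. We impose three symmetries.
\begin{itemize}
\item[(A1)] $V$ commutes with $n_{x\ua}+n_{x\da}$ for every $x$.
\item[(A2)] $V$ is invariant under the translations by $2\Z^d$.
\item[(A3)] $V$ is invariant under the composition of the inversion and the reversal.
\end{itemize}
An \emph{admissible family} is a family $V^L(\bU)=\sum_{j=1}^{n_v}U_jV^{L,j}$ $(\bU\in\C^{n_v})$ in which each $V^{L,j}$ is self-adjoint, satisfies (A1)--(A3), and has a limit in the following sense.
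\begin{itemize}
\item[(A4)] As $L\to\infty$, $L^{-d}V^{L,j}_0$ converges, and each $V^{L,j}_m$ $(m\ge1)$, extended periodically to $\Z^d$, converges pointwise. The norm $\|\cdot\|_{(1)}$ of the part of $V^{L,j}$ made of the monomials of diameter larger than $r$ tends to $0$ as $r\to\infty$, uniformly in $L$.
\end{itemize}
Set $D(R):=\{z\in\C:|z|<R\}$ and
\begin{align*}
&\nu(s):=\sup_L\sup_{\bU\in D(1)^{n_v}}\|V^L(\bU)\|_{(s)},\\
&Z_{\beta,L}(\bU):=\Tr e^{-\beta(H_0+V^L(\bU))},\qquad F(\beta,L):=-\frac1{\beta|\Lambda|}\log Z_{\beta,L}.
\end{align*}
The free energy density $F(\beta,L)$ is first defined for real $\bU$. It continues analytically to $D(R)^{n_v}$ if and only if $Z_{\beta,L}$ has no zero there.

\subsection{Examples}
\begin{example}[Kashima's class]\label{ex_K}
Let $\mathcal K$ be the class of families defined by the conditions (i)--(xii) of \cite[Subsection 1.2]{K2}. In our terms these are the admissible families with the following further properties.
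\begin{itemize}
\item The degree is at most $2N_v$, for some $N_v\ge2$.
\item The inversion and the reversal are separate symmetries. (By \cite[Lemma A.1]{K2}, the condition (x) is the invariance under the reversal.)
\item The maps $\psi_{x\ua}\mapsto-\psi_{x\ua}$ and $\psi_{x\ua}\leftrightarrow\psi_{x\da}$ are symmetries.
\item For every $c\ge0$ the sums $|V_m|$ remain bounded in $L$ after insertion of a weight $(1+r')e^{c\sqrt r}$, where $r,r'$ are distances between variables.
\end{itemize}
With the quantities $v_m(\cdot)$ of \cite{K2} we have $\nu(s)\le\sum_{m=1}^{N_v}s^mv_m(0)$.
\end{example}

\begin{example}[Summable two-body interactions]
Let $S^0_x:=n_{x\ua}+n_{x\da}-1$ and let $S^1_x,S^2_x,S^3_x$ be the spin operators. All four change sign under the reversal. Hence
\[
U\sum_{x\in\Lambda}\sum_{r\in\Z^d}\sum_{k,l=0}^3J_{kl}(r)\big(S^k_xS^l_{x+r}+S^l_{x+r}S^k_x\big)
\]
is admissible, with $\nu(s)<\infty$ for all $s$, for any real, even, summable functions $J_{kl}$. Summability cannot be dropped. If only $J_{00}\ge0$ is present, is not summable and is truncated at the distance $L$, then for $U<0$ the energy per site of the filled state tends to $-\infty$.
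\end{example}

The next lemma, proved in Appendix \ref{app}, describes the elliptic fluxes.

\begin{lemma}\label{lem_ell}
\begin{enumerate}
\item If $d=2$, the flux is elliptic if and only if $\theta_{12}\ne0$.
\item If $d=3$, the flux is elliptic if and only if
\[
\theta_{12}\theta_{13}\theta_{23}\ne0\quad\text{and}\quad|\theta_{12}|+|\theta_{13}|+|\theta_{23}|>\pi.
\]
\item The condition \eqref{eq_K} implies $v\ge(1-\Theta)^{1/2}\min_jt_j/t$. For every $d\ge3$ there are elliptic fluxes which violate \eqref{eq_K}.
\end{enumerate}
\end{lemma}

\subsection{The main results}
Set
\[
\mathcal P:=\{(\beta,L):\ L\text{ is not resonant, or }t\beta\le L^d\}.
\]

\begin{theorem}\label{thm_main}
There is a constant $c(d)\ge1$, depending only on $d$, with the following property. Let the flux be elliptic, let the family be admissible with $0<\nu(c(d))<\infty$, and put
\[
R:=\frac{t\,v^{2+d/2}}{\nu(c(d))}.
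\]
\begin{enumerate}
\item For every $(\beta,L)\in\mathcal P$, $F(\beta,L)$ is analytic in $D(2R)^{n_v}$.
\item For every $\beta>0$, $F(\beta,L)$ converges uniformly on $\overline{D(R)}^{n_v}$ to a function $F(\beta)$ as $L\to\infty$.
\item $F(\beta)$ converges uniformly on $\overline{D(R)}^{n_v}$ to a function $F$ as $\beta\to\infty$. Moreover, $F(\beta,L)\to F$ uniformly there whenever $\beta,L\to\infty$ within $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_conv}
Assume that the flux is not elliptic. Let $t_j>0$ and $\varepsilon^L_j$ be arbitrary, and let $(\beta_i,L_i)$ be any sequence with $\beta_i\to\infty$ and $L_i/\beta_i\to\infty$. Then there is a family in $\mathcal K$, with $n_v=3$, such that every neighborhood of the origin in $\C^3$ contains a zero of one of the functions $Z_{\beta_i,L_i}$.
\end{theorem}

The two theorems together give the classification.

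\begin{corollary}
For any $d\ge2$, $t_j$ and $\varepsilon^L_j$ the following are equivalent.
\begin{enumerate}
\item The flux is elliptic.
\item For every family in $\mathcal K$ there is $R>0$ such that $F(\beta,L)$ is analytic in $D(R)^{n_v}$ whenever $L\ge t\beta$.
\end{enumerate}
\end{corollary}

The range $\mathcal P$ is optimal already for the Hubbard interaction.

\begin{theorem}\label{thm_zero}
Let the flux be elliptic and $V^L(U)=U\sum_x(n_{x\ua}-\frac12)(n_{x\da}-\frac12)$. If $\beta/L^d\to\infty$ along a sequence in which $L$ is resonant, then $Z_{\beta,L}$ has zeros at
\[
U=(\pm2\pi i+o(1))\,L^d/\beta.
\]
\end{theorem}

Finally, consider the sum of an on-site interaction with a real coupling and of nearest-neighbor density-density and spin-spin interactions with non-negative couplings. By Lieb's theorem \cite{L}, in the form \cite[Theorem B.4]{K2}, its free energy is minimized over all the phases by $\theta_{jk}=\pi$, $\varepsilon_j^L=1_{L\in2\Z}$. For this choice no $L$ is resonant, and $v=\min_jt_j/t$. Thus the restriction $L\ge t\beta$ disappears from \cite[Corollary 1.7]{K2}.

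\begin{corollary}
For all $\beta>0$ and $L\ge2$ this minimum free energy density continues analytically in the five couplings to the polydisk of radius $c'(d)\,t\,(\min_jt_j/t)^{2+d/2}$, where $c'(d)>0$ depends only on $d$. It converges uniformly there as $\beta,L\to\infty$ in any manner.
\end{corollary}

\begin{remark}
Take $t=1$ and $v_*:=(1-\Theta)^{1/2}\min_jt_j\le v$. The radius in \cite{K2} is proportional to $v_*^{N_vd}$. Our exponent $2+d/2$ is independent of the degree and is smaller than $N_vd$ for all $d,N_v\ge2$.
\end{remark}

\begin{remark}
We do not claim that the exponent $2+d/2$ is optimal. Theorem \ref{thm_conv} concerns the class $\mathcal K$ as a whole, and does not decide what happens for the Hubbard interaction alone. For $d\ge4$ we have not reduced ellipticity to explicit inequalities between the fluxes.
\end{remark}

\section{Multi-band formulation}\label{sec_form}

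Dividing the Hamiltonian by $t$ and multiplying $\beta$ by $t$, we assume from now on that $t=1$. Unless stated otherwise, $c$ denotes a constant which depends only on $d$ and may change from line to line.

\subsection{Choice of gauge}
Two phases satisfying \eqref{eq_flux} are related by a gauge transformation $\psi_{x\sigma}\mapsto e^{i\vartheta(x)}\psi_{x\sigma}$ (\cite[Lemma 2.1]{LL}, \cite[Lemma B.2]{K2}). By (A1) such a transformation fixes the interaction, so we may choose the phase freely.

Let $\kappa_j:=\varepsilon_j^L+L$ (mod $2$). Extend the operators from $\{0,\dots,2L-1\}^d$ to $\Z^d$ by $\psi_{x+2L\be_j,\sigma}=(-1)^{\kappa_j}\psi_{x\sigma}$. These signs do not affect operators satisfying (A1). Define
\[
E(x,x\pm\be_j):=\mp it_j\gamma_j([x],[x+\be_j]),
\]
and $E(x,y):=0$ for all the other pairs in $\Z^d$. We take
\[
H_0=\sum_{x\in\Lambda,\,y\in\Z^d,\,\sigma}E(x,y)\psi^*_{x\sigma}\psi_{y\sigma}.
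\]
Apart from the boundary signs, the phase is $\varphi_j(x)=\frac\pi2+(-1)^{x_j}\sum_{l<j}[x]_l\theta_{lj}$. It has the plaquette fluxes \eqref{eq_flux}, and the flux through a large circle is $\pi(L+\kappa_j)$, as required. On the waves $e^{iq\cdot x}w([x])$, $w\in\C^{\{0,1\}^d}$, the operator $E$ acts as the matrix
\begin{equation}\label{eq_E}
\hat E(q)=M(2t_1\sin q_1,\dots,2t_d\sin q_d).
\end{equation}
The boundary condition allows the momenta $q_j\in\frac\pi L(\Z+\kappa_j/2)$. Thus an allowed momentum with $\sin q_j=0$ for all $j$ exists exactly when $L$ is resonant.

We will use the following a priori bound twice.

\begin{lemma}\label{lem_BC}
Fix an admissible family with $\nu(1)<\infty$, and $R'>0$. For the pairs $(\beta,L)$ such that $Z_{\beta,L}$ has no zero in $D(R')^{n_v}$, the functions $F(\beta,L)-F(\beta,L)(0)$ and their first derivatives are bounded on compact subsets of $D(R')^{n_v}$, uniformly in $\beta,L$.
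\end{lemma}
\begin{proof}
The operator norm of $V^L(\bU)$ is $O(|\Lambda|)$. The Trotter formula and H\"older's inequality give $|Z_{\beta,L}(\bU)|\le e^{\beta\|V^L(\bU)\|}Z_{\beta,L}(0)$. So the real parts of these functions are uniformly bounded below. Apply the Borel--Carath\'eodory inequality on complex lines through the origin, and then Cauchy's estimate.
\end{proof}

\subsection{Kernels and determinant bounds}
Choose a time step $a\le1/(2d)$ with $\beta/a\in\mathbb N$. Fields are functions of a spin and of $X=(\tau,x)\in a\Z\times\Z^d$. They change sign under $\tau\mapsto\tau+\beta$ and obey the above boundary condition in $x$. We write $\int dX$ for $a$ times the sum over a period, and $|X|$ for the distance from $X$ to $\beta\Z\times2L\Z^d$. A momentum $p=(\omega,q)$ in the torus $(\R/\frac{2\pi}a\Z)\times(\R/2\pi\Z)^d$ is \emph{Fermionic} if $e^{ip\cdot X}$ obeys the boundary conditions of a field, and \emph{Bosonic} if it is periodic. Its distance from $0$ is denoted by $|p|$.

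By a \emph{kernel} we mean the integral kernel $K(X\sigma,Y\sigma')$ of an operator on the fields which commutes with the translations by $a\Z\times2\Z^d$. We identify it with a matrix-valued function of one variable. The entry of $K(X-Y)$ with the indices $([x]\sigma,[y]\sigma')$ is $K(X\sigma,Y\sigma')$, and the entries which do not arise in this way are $0$. Products of operators become convolutions. We set
\begin{align*}
&\hat K(p):=\int dX\,e^{-ip\cdot X}K(X),\qquad m(K):=\int dX\,|X|\,\|K(X)\|,\\
&\|K\|_{[\eta]}:=\int dX\,(1+\eta|X|)\|K(X)\|\qquad(\eta\ge0).
\end{align*}
The norms $\|\cdot\|_{[\eta]}$ are submultiplicative. The integral of $|K|$ over a row or a column is at most $2\|K\|_{[0]}$. We call $K$ \emph{odd} if $K(-X)=-K(X)$. For a Bosonic momentum $k$ we put $K^k(X):=e^{ik\cdot X}K(X)$. Then
\begin{equation}\label{eq_moment}
\|K^k-K\|_{[0]}\le|k|\,m(K),\qquad m(K)\le c\sup_{k\ne0}|k|^{-1}\|K^k-K\|_{[0]}.
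\end{equation}
For the second inequality, take the smallest non-zero $k$ on each coordinate axis and use $|e^{is}-1|\ge2|s|/\pi$ for $|s|\le\pi$.

The free covariance $C$ is diagonal in the spin and anti-periodic in the time difference $\tau$. As an operator in space it is given by
\begin{equation}\label{eq_C}
C(\tau)=\frac{e^{-\tau E}}{1+e^{-\beta E}}\quad(0<\tau<\beta),\qquad C(0)=\frac12\tanh\frac{\beta E}2.
\end{equation}
The value at $0$ is the mean of the two one-sided limits. Summing a geometric series we find
\begin{equation}\label{eq_Chat}
\hat C(p)=\frac a2\coth\Big(\frac a2\big(i\omega+\hat E(q)\big)\Big).
\end{equation}
In particular $C$ is odd. If $L$ is resonant, let $\Pi$ be the projection on the momenta with $\sin q_j=0$ for all $j$. Then
\begin{equation}\label{eq_Pi}
(\Pi C)(X)=L^{-d}1_{x\in2\Z^d}\,\mathsf s(\tau),
\end{equation}
where $\mathsf s$ is anti-periodic, $\mathsf s(0)=0$, and $\mathsf s=1/2$ on $(0,\beta)$.

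Following \cite{PS}, let $\delta(K)$ be the least $\delta\ge0$ such that
\[
\big|\det\big(\langle u_i,w_j\rangle K(X_i\sigma_i,Y_j\sigma'_j)\big)_{i,j\le n}\big|\le\delta^{2n}
\]
for all $n$, all the arguments and all vectors $u_i,w_j$ of norm at most $1$.

\begin{lemma}\label{lem_det}
\begin{enumerate}
\item $\delta(K+K')\le\delta(K)+\delta(K')$.
\item $\delta(K'K)^2\le2\|K'\|_{[0]}\,\delta(K)^2$.
\item $\delta(K)^2\le(\beta|\Lambda|)^{-1}\sum_p\|\hat K(p)\|$, the sum being over the Fermionic momenta.
\item $\delta(C)\le2$, and $\delta(\Pi C)\le2L^{-d/2}$ if $L$ is resonant.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim (1) follows from the Laplace expansion and $\binom nk^2\le\binom{2n}{2k}$. The claim (2) follows from the linearity of the determinant in each row, and (3) is Gram's inequality.

For (4) we use the argument of \cite{BP}. Let $C^+$ be defined as $C$, but with the right limit at $\tau=0$. By Wick's theorem the determinant for $C^+$ is, up to a sign, the time-ordered Gibbs expectation of $2n$ field operators for the one-particle Hamiltonian $E\otimes1$. Their test vectors are $\delta_{x_i\sigma_i}\otimes u_i$ and $\delta_{y_j\sigma_j'}\otimes w_j$. H\"older's inequality for Schatten norms bounds this expectation by the product of the norms of the test vectors. So $\delta(C^+)\le1$. The difference $C^+-C$ is one half of the Kronecker matrix, to which Gram's inequality applies. Now use (1). For $\Pi C$, replace $\delta_{x\sigma}$ by $\Pi\delta_{x\sigma}$, whose norm is $L^{-d/2}$.
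\end{proof}

\subsection{Grassmann integral formulation}
Introduce Grassmann fields $\psi(X\sigma),\opsi(X\sigma)$, written together as $\Psi(\iota)$. Let $\mu_K$ be the Gaussian integral with $\int\psi(X\sigma)\opsi(Y\sigma')d\mu_K=K(X\sigma,Y\sigma')$. For a polynomial $W=\sum_m\int w_m\Psi(\iota_1)\cdots\Psi(\iota_m)$ with anti-symmetric $w_m$, set
\[
\|W\|_r:=\sum_{m\ge1}r^m\sup_{\iota_1}\int d\iota_2\cdots d\iota_m\,|w_m(\iota_1,\dots,\iota_m)|.
\]
If $W$ has only terms of degree at least $4$, then $r^{-4}\|W\|_r$ is non-decreasing in $r$.

For a Bosonic $k$, let $W^k$ be obtained from $W$ by the substitution $\psi(X\sigma)\mapsto e^{-ik\cdot X}\psi(X\sigma)$, $\opsi(X\sigma)\mapsto e^{ik\cdot X}\opsi(X\sigma)$. Thus $\langle\opsi,K\psi\rangle^k=\langle\opsi,K^k\psi\rangle$. We call $W$ \emph{invariant} if it is unchanged by the constant phase rotations, by the translations by $a\Z\times2\Z^d$, and by the reflection
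\[
\psi(X\sigma)\mapsto i\psi(-X,\sigma),\qquad\opsi(X\sigma)\mapsto i\opsi(-X,\sigma).
\]
If $K$ is odd, $\mu_K$ has these three symmetries. The quadratic part of an invariant polynomial is $\langle\opsi,\Sigma\psi\rangle$ with an odd kernel $\Sigma$.

Every operator is a unique linear combination of completely anti-symmetrized products of the operators $\psi,\psi^*$. Its \emph{symbol} is the corresponding Grassmann polynomial. For example, $n_{x\sigma}-\frac12$ has the symbol $\opsi_{x\sigma}\psi_{x\sigma}$. Let $V$ be an interaction with the symbol $\mathcal V$, and set
\[
Z_a:=\int\exp\Big(-a\sum_{0\le\tau<\beta}\mathcal V(\Psi(\tau,\cdot))\Big)d\mu_C.
\]
Let $W_0$ be the exponent with its constant term removed.

\begin{lemma}\label{lem_form}
\begin{enumerate}
\item $Z_a\to\Tr e^{-\beta(H_0+V)}/\Tr e^{-\beta H_0}$ as $a\to0$, locally uniformly in $V$.
\item If $V$ satisfies {\rm(A1)--(A3)}, then $W_0$ is invariant and has only terms of degree at least $4$. Moreover, $W_0^k=W_0$ for all $k$, and $\|W_0\|_r\le\|V\|_{((1+r)^2)}$.
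\end{enumerate}
\end{lemma}
\begin{proof}
(1): Expand the exponential. At distinct times the integrand of the $n$-th term equals that of the Dyson series, since in Wick's theorem the contraction inside an anti-symmetrized product is $C(0)$. By Lemma \ref{lem_det} (4) the integrand is bounded at all times by $A^n$, with $A$ independent of $a$. So the $n$-th term is a convergent Riemann sum bounded by $(\beta A)^n/n!$, and the claim follows.

(2): The reversal multiplies the part of degree $2m$ of the symbol by $(-1)^m=i^{2m}$. Hence (A2) and (A3) give the invariance. By (A1) each monomial contains as many $\psi$ as $\opsi$ at each point $X$, so $W_0^k=W_0$. For the same reason the quadratic kernel is supported at $X=0$. Being odd, it vanishes. Finally, the symbol of a normal-ordered monomial is obtained by replacing each factor $\psi_i^*\psi_i$ by $\opsi_i\psi_i+\frac12$. This gives the bound.
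\end{proof}

\section{The multi-scale integration}\label{sec_RG}

Throughout this section the flux is elliptic.

\subsection{General lemmas}
Let $W$ be an even polynomial without constant term. Let $\cR_n$ be the coefficient of $z^n$ in $\log\int e^{zW(\Psi+\Psi')}d\mu_K(\Psi')$, and put $\cR(K,W):=\sum_{n\ge1}\cR_n$. The next lemma is a version of \cite[Theorem 4.5]{PS}. We recall the proof in order to fix the constants.

\begin{lemma}\label{lem_step}
Assume that $\delta\ge\delta(K)$, $\delta>0$ and
\[
\vartheta:=2\|K\|_{[0]}\,\delta^{-2}\|W\|_{r+3\delta}<1.
\]
Then the series $\cR(K,W)$ converges geometrically, and
\[
\int e^{W(\Psi+\Psi')}d\mu_K(\Psi')=e^{\cR(K,W)},\qquad\|\cR(K,W)\|_r\le\frac{\|W\|_{r+3\delta}}{1-\vartheta}.
\]
Moreover, $\cR(K^k,W^k)=\cR(K,W)^k$. If $K$ is odd and $W$ is invariant, then $\cR(K,W)$ is invariant.
\end{lemma}
\begin{proof}
The determinant bound gives $\|\cR_1\|_r\le\|W\|_{r+\delta}$. For $n\ge2$ the tree formula \cite[Theorem 3]{SW} states that
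\[
\cR_n=\frac1{n!}\sum_T\int dp_T(s)\,e^{\sum_{i,j}s_{ij}\Delta_{ij}}\prod_{\{i,j\}\in T}(\Delta_{ij}+\Delta_{ji})\prod_{i=1}^nW(\Psi^i)\Big|_{\Psi^i=\Psi}.
\]
Here $T$ runs over the trees on $\{1,\dots,n\}$, the operator $\Delta_{ij}$ contracts a $\psi^i$ with a $\opsi{}^j$ by $K$, and $p_T$ is a probability measure on the positive semi-definite matrices with unit diagonal.

Each field contracted by the exponential costs a factor $\delta$, and each remaining field has the weight $r$. Integrate along the tree towards the fixed variable. Each line gives at most $2\|K\|_{[0]}$. At a vertex of degree $l$ which carries $w_m$, the fields of the tree lines can be chosen in $l!\binom ml$ ways. There are $(n-2)!/\prod_i(l_i-1)!$ trees with the degrees $l_i$, and $\sum_il_i=2(n-1)$. Since
\[
\sum_{l\ge1}l\binom ml\delta^l(r+\delta)^{m-l}\le(r+3\delta)^m,
\]
we obtain $\|\cR_n\|_r\le\vartheta^{n-1}\|W\|_{r+3\delta}$. The constant term obeys the same bound multiplied by $\int d\iota=4\beta|\Lambda|$.

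The exponential identity holds for $zW$ with small $z$, and extends to $z=1$ by analyticity. The last two claims hold for each $\cR_n$ by a change of variables.
\end{proof}

\begin{lemma}\label{lem_Fourier}
Let $0<\eta\le\eta'\le1$. Let $K$ be a kernel such that $\hat K$ is the restriction of a smooth function $g$ on the momentum torus. If
\[
\|(\eta\partial_\omega)^{\alpha_0}(\eta'\partial_q)^{\alpha}g\|_{L^2}\le A\qquad(\alpha_0+|\alpha|\le d+2),
\]
then $\|K\|_{[\eta]}\le cA(\eta\eta'^d)^{-1/2}$. The same bound holds for the inverse Fourier transform $\check g$ on the infinite lattice $a\Z\times\Z^d$.
\end{lemma}
\begin{proof}
Put $\varpi(X):=1+\eta|\tau|+\eta'|x|$. By Plancherel's theorem $\|\varpi^{d+2}\check g\|_{L^2}\le cA$. Also $\|\varpi^{-d-1}\|_{L^2}\le c(\eta\eta'^d)^{-1/2}$. The Cauchy--Schwarz inequality gives the bound for $\check g$. By the Poisson formula $K$ is a signed periodization of $\check g$, and periodization does not increase the norm.
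\end{proof}

\subsection{Covariances}
For $|\omega|\le\pi/a$ set $\eta(p):=(\omega^2+v^2\sum_j\sin^2q_j)^{1/2}$. By \eqref{eq_E} and the definition of $v$, $\|(i\omega+\hat E(q))^{-1}\|\le1/\eta(p)$. The function $\frac12\coth\frac z2-\frac1z$ is analytic in $|z|<2\pi$, and $\|a(i\omega+\hat E(q))\|\le\pi+1$. Hence \eqref{eq_Chat} gives
\begin{equation}\label{eq_symbol}
\|\hat C(p)\|\le\frac c{\eta(p)},\qquad\|\partial^\alpha\hat C(p)\|\le\frac{c\min\{1,\eta(p)\}^{1-|\alpha|}}{\eta(p)^2}\quad(1\le|\alpha|\le d+2).
\end{equation}
Fix a smooth non-increasing function $\chi$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For integers $h\ge0$ set
\begin{align*}
&\lambda_h:=4^{-h},\qquad\eta_h:=v\lambda_h,\\
&\chi_0:=1,\qquad\chi_h(p):=\chi(\eta(p)/\eta_h)\quad(h\ge1),\qquad f_h:=\chi_h-\chi_{h+1}.
\end{align*}
These functions are $\pi$-periodic in each $q_j$. So they define kernels, which we denote by the same letters and which commute with all kernels. For $h\ge1$ the support of $\chi_h$ has measure at most $c\eta_h\lambda_h^d$. Lemma \ref{lem_Fourier} with $(\eta,\eta')=(\eta_h,\lambda_h)$ yields
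\begin{equation}\label{eq_chi}
\|\chi_h\|_{[\eta_h]}\le c.
\end{equation}
Let $h_*\ge1$ be the first scale with $\lambda_{h_*}<1/L$.

\begin{lemma}\label{lem_cov}
There are $b\ge1$ and $c_1>0$, depending only on $d$, with the following properties. Put $\delta_h:=b\lambda_h^{d/2}$. Let $S$ be an odd kernel with $m(S)\le c_1v^{1+d/2}$.
\begin{enumerate}
\item $1-CS$ is invertible, and $G_S:=(1-CS)^{-1}C$ is odd.
\item Let $0\le h<h_*$, with $S=0$ if $h=0$, and put $C_h:=f_hG_S$. If $k$ is Bosonic, $z\in\C$, $|k|\le\eta_h$ and $|z||k|\le\eta_h$, then $K:=C_h+z(C_h^k-C_h)$ satisfies
\[
\delta(K)\le\delta_h,\qquad\|K\|_{[0]}\le bv^{-d/2}\eta_h^{-1}.
\]
\item The kernel $C_*:=\chi_{h_*}G_S$ vanishes if $L$ is not resonant. Otherwise $\delta(C_*)\le\delta_{h_*}$ and $\|C_*\|_{[0]}\le b\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Since $S$ is odd, $\hat S(p)=-i\int dX\sin(p\cdot X)S(X)$. We have $|\sin(p\cdot X)|\le|\omega||\tau|+\sum_j|\sin q_j||x_j|$. So $\|\hat S(p)\|\le v^{-1}\eta(p)m(S)$, and $\|\hat C\hat S\|\le\frac12$ if $c_1$ is small. The function $\hat C\hat S$ is even, so $G_S$ is odd.

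(2): For $h\ge1$ the function $f_h$ is supported in $\eta_h/8\le\eta(p)\le\eta_h$. By \eqref{eq_symbol}, $\|(\eta_h\partial)^\alpha(f_h\hat C)\|\le c/\eta_h$ for $|\alpha|\le d+2$. For $h=0$ the corresponding bound is $c/(|\omega|+v)$. In both cases Lemma \ref{lem_Fourier} applies with $\eta=\eta'=\eta_h$ and $A=c\eta_h^{-1}(\eta_h\lambda_h^d)^{1/2}$. It gives
\begin{equation}\label{eq_free}
\|f_hC\|_{[\eta_h]}\le cv^{-d/2}\eta_h^{-1}.
\end{equation}

First let $h=0$. The bound on $\|K\|_{[0]}$ follows from \eqref{eq_free} and \eqref{eq_moment}. Since $C_0=C-\chi_1C$, Lemma \ref{lem_det} (1), (2), (4) give $\delta(C_0)\le c$. The gradient of $\hat C_0$ is at most $c(|\omega|+v)^{-2}$, and $\beta^{-1}\sum_\omega(|\omega|+v)^{-2}\le c/v$. So Lemma \ref{lem_det} (3) gives $\delta(z(C_0^k-C_0))^2\le c|z||k|/v\le c$. Hence $\delta(K)\le c$.

Now let $h\ge1$. Put $\tilde f:=\chi(\eta(p)/2\eta_h)-\chi(8\eta(p)/\eta_h)$, which equals $1$ on the support of $f_h$, and $\tilde C:=\tilde fC$. This kernel also obeys \eqref{eq_free}. We claim that for every shortest representative $Y$,
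\begin{equation}\label{eq_shift}
\|\tilde C(\cdot-Y)-\tilde C(\cdot+Y)\|_{[\eta_h]}\le cv^{-1-d/2}|Y|.
\end{equation}
A translation by $Y$ increases the norm by a factor of at most $1+\eta_h|Y|$. So \eqref{eq_shift} follows from \eqref{eq_free} if $\eta_h|Y|>1$. Otherwise, join $-Y$ to $Y$ by a shortest path with the steps $\pm2\be_j$ in space and $\pm2a$ in time. On the support of $\tilde f$ the multipliers $e^{2iq_j}-1$ and $(e^{2ia\omega}-1)/a$, and their derivatives $(\eta_h\partial)^\alpha$, are at most $c\lambda_h$. By Lemma \ref{lem_Fourier} each step contributes at most its length times $c\lambda_hv^{-d/2}\eta_h^{-1}=cv^{-1-d/2}$. This proves \eqref{eq_shift}.

Since $S$ is odd,
\begin{equation}\label{eq_odd}
\tilde CS=\frac12\int dY\,\big(\tilde C(\cdot-Y)-\tilde C(\cdot+Y)\big)S(Y).
\end{equation}
Thus $\|\tilde CS\|_{[\eta_h]}\le\frac12$ if $c_1$ is small, and $T:=(1-\tilde CS)^{-1}$ satisfies $\|T\|_{[\eta_h]}\le2$. We have $C_h=Tf_hC$. So $C_h$ obeys \eqref{eq_free} too, and \eqref{eq_moment} gives the bound on $\|K\|_{[0]}$.

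The function $\hat T$ is bounded by $2$ and has the Lipschitz constant $2/\eta_h$. Therefore $\hat C_h$ is bounded by $c/\eta_h$ and has the Lipschitz constant $c/\eta_h^2$. It follows that $\|\hat K\|\le c/\eta_h$. The number of Fermionic momenta with $\hat K(p)\ne0$ is at most $c\beta\eta_h(1+L\lambda_h)^d$, and $L\lambda_h\ge1$. Lemma \ref{lem_det} (3) now gives $\delta(K)^2\le c\lambda_h^d$.

(3): For an allowed momentum, $\sin q_j\neq0$ implies $|\sin q_j|\ge\sin\frac\pi{2L}\ge\frac1L$. So $\chi_{h_*}$ vanishes unless $\sin q_j=0$ for all $j$. This settles the non-resonant case. In the resonant case
\begin{equation}\label{eq_last}
C_*=\chi_{h_*}(1-\Pi CS)^{-1}\Pi C.
\end{equation}
By \eqref{eq_Pi}, $\|\Pi C\|_{[0]}\le\beta/2$ and $\|\Pi C(\cdot-Y)-\Pi C(\cdot+Y)\|_{[0]}\le2|Y|$. As in \eqref{eq_odd} we get $\|\Pi CS\|_{[0]}\le m(S)\le\frac12$. The claims follow from \eqref{eq_chi}, Lemma \ref{lem_det} (2), (4) and $\lambda_{h_*}\ge1/(4L)$.
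\end{proof}

\subsection{Completion of the integration}
Set
\[
\zeta_h:=\tfrac12\lambda_h^{1/8},\qquad r_h:=3\delta_h/\zeta_h,\qquad s_0:=(1+r_0)^2.
\]
Then $r_h\ge6\delta_h$ and $r_{h+1}\le r_h/2\le(1-\zeta_h)r_h=r_h-3\delta_h$. For an interaction $V$ put
\[
N_0:=\|V\|_{(s_0)},\qquad N_{h+1}:=(1-\zeta_h)^{-5}N_h.
\]
Since $\sum_h\zeta_h<\infty$, we have $N_h\le cN_0$ for all $h$.

\begin{lemma}\label{lem_RG}
There is $c_0>0$, depending only on $d$, such that the following holds if $V$ satisfies {\rm(A1)--(A3)} and $N_0\le c_0v^{2+d/2}$. For $0\le h\le h_*$,
\begin{equation}\label{eq_rep}
Z_a=A_h\int e^{W_h}d\mu_{\chi_hG_{S_h}}.
\end{equation}
Here $A_h\ne0$, $S_h$ is an odd kernel with $m(S_h)\le cN_0/v\le c_1v^{1+d/2}$, and $W_h$ is an invariant polynomial with only terms of degree at least $4$. For all Bosonic $k$,
\begin{equation}\label{eq_ind}
\|W_h\|_{r_h}\le N_hr_h^4,\qquad\|W_h^k-W_h\|_{r_h}\le N_hr_h^4\frac{|k|}{\eta_h}.
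\end{equation}
Both $S_h$ and $W_h$ depend analytically on $V$.
\end{lemma}
\begin{proof}
For $h=0$ take $S_0=0$ and use Lemma \ref{lem_form} (2). Assume that the construction has been made up to a scale $h<h_*$. Put $C_h:=f_hG_{S_h}$, and define
\begin{align*}
&\cR(C_h,W_h)=:B_h+\langle\opsi,\Sigma_h\psi\rangle+W_{h+1},\\
&S_{h+1}:=S_h+\chi_{h+1}\Sigma_h,
\end{align*}
where $B_h$ is the constant term and $W_{h+1}$ is the part of degree at least $4$. The estimates below show that the series converges. By Lemma \ref{lem_step}, $W_{h+1}$ is then invariant and $S_{h+1}$ is odd, and both are analytic in $V$.

For $|k|\le\eta_h/2$ and $|z||k|\le\eta_h$ consider
\[
\Phi(z):=\cR\big(C_h+z(C_h^k-C_h),\ W_h+z(W_h^k-W_h)\big).
\]
By \eqref{eq_ind} the norm $\|\cdot\|_{r_h}$ of the second argument is at most $2N_hr_h^4$. Apply Lemma \ref{lem_step} with $\delta=\delta_h$ and $r=(1-\zeta_h)r_h$. By Lemma \ref{lem_cov} (2),
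\[
\vartheta\le cv^{-d/2}\eta_h^{-1}\delta_h^{-2}N_hr_h^4\le cN_0v^{-1-d/2}\lambda_h^{d-3/2}\le\zeta_h
\]
if $c_0$ is small, since $d\ge2$. Thus $\Phi$ is analytic, $\Phi(1)=\Phi(0)^k$, and
\[
\|\Phi(z)\|_{(1-\zeta_h)r_h}\le2(1-\zeta_h)^{-1}N_hr_h^4.
\]
Hence the part $\Phi_{\ge4}$ of degree at least $4$ satisfies
\[
\|\Phi_{\ge4}(z)\|_{r_{h+1}}\le2N_{h+1}r_{h+1}^4.
\]
At $z=0$ the factor $2$ is absent, which is the first bound in \eqref{eq_ind} for $h+1$. The Schwarz lemma on the disk $|z|\le\eta_h/|k|$ gives
\[
\|W_{h+1}^k-W_{h+1}\|_{r_{h+1}}\le4N_{h+1}r_{h+1}^4\frac{|k|}{\eta_h}=N_{h+1}r_{h+1}^4\frac{|k|}{\eta_{h+1}}.
\]
For $|k|>\eta_h/2=2\eta_{h+1}$ the same inequality follows from the first bound.

To estimate $\Sigma_h$, apply Lemma \ref{lem_step} again with $r=\delta_h$. The norm $\|\cdot\|_{4\delta_h}$ of the second argument of $\Phi$ is at most $2N_h(4\delta_h)^4$. So $\|\Phi(z)\|_{\delta_h}\le cN_0\delta_h^4$. Treating the quadratic part as we treated $\Phi_{\ge4}$, we obtain for all $k$
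\[
\|\Sigma_h\|_{[0]}\le cN_0\lambda_h^d,\qquad\|\Sigma_h^k-\Sigma_h\|_{[0]}\le cN_0\lambda_h^d|k|/\eta_h.
\]
By \eqref{eq_moment}, $\|\Sigma_h\|_{[\eta_h]}\le cN_0\lambda_h^d$. With \eqref{eq_chi} this yields
\[
m(\chi_{h+1}\Sigma_h)\le cN_0v^{-1}\lambda_h^{d-1}.
\]
The constant does not depend on $h$, and the right-hand side is summable over $h$. This proves the bound on $m(S_{h+1})$ if $c_0$ is small.

It remains to prove \eqref{eq_rep} for $h+1$. Put $K:=\chi_{h+1}G_{S_h}$, so that $\chi_hG_{S_h}=C_h+K$. We have
\[
1-K\Sigma_h=(1-CS_h)^{-1}(1-CS_{h+1}).
\]
This operator is invertible by Lemma \ref{lem_cov} (1), and $(1-K\Sigma_h)^{-1}K=\chi_{h+1}G_{S_{h+1}}$. Integrating first with $\mu_{C_h}$ and then absorbing the quadratic term into $\mu_K$, we get
\begin{align*}
Z_a&=A_he^{B_h}\int e^{\langle\opsi,\Sigma_h\psi\rangle+W_{h+1}}d\mu_K\\
&=A_he^{B_h}\det(1-K\Sigma_h)\int e^{W_{h+1}}d\mu_{\chi_{h+1}G_{S_{h+1}}}.\qedhere
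\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(1): Take $c(d)\ge s_0$. For $\bU\in D(2R)^{n_v}$ and $V=V^L(\bU)$ we have $N_0\le2s_0c(d)^{-1}v^{2+d/2}$. So Lemma \ref{lem_RG} applies if $c(d)$ is large. Use \eqref{eq_rep} with $h=h_*$. If $L$ is not resonant, the covariance is zero and the integral equals $1$. If $L$ is resonant, apply Lemma \ref{lem_step} with $r=\delta=\delta_{h_*}$. By Lemma \ref{lem_cov} (3),
\[
\vartheta\le c\beta\delta_{h_*}^2N_0\le c\beta L^{-d}N_0.
\]
This is less than $1$ if $\beta\le L^d$ and $c(d)$ is large, and then the integral is an exponential. In both cases $Z_a$ has no zero in $D(2R)^{n_v}$. By Lemma \ref{lem_form} (1) and Hurwitz's theorem, neither has $Z_{\beta,L}$.

(2), (3): By Lemma \ref{lem_BC} and Vitali's theorem it is enough to prove the convergence for each real $\bU$. Fix $\ell<L$. Divide $\Lambda$ into $\lfloor L/\ell\rfloor^d$ cubes of side $2\ell$ and a remainder, and delete from the Hamiltonian all the non-constant terms which are not supported in a single cube. Consider separately the monomials of diameter above and below $\sqrt\ell$. By (A4) the norm of the deleted part, divided by $|\Lambda|$, is at most $\epsilon(\ell)+O(\ell/L)$, where $\epsilon(\ell)\to0$ as $\ell\to\infty$. The free energy density changes by no more than this amount.

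By (A2) the Hamiltonians of the cubes are translates of one another. By (A4) they converge in norm as $L\to\infty$, and the constant term per site converges too. For the decoupled system, $F(\beta,L)+\beta^{-1}\log4$ therefore converges uniformly in $\beta$. Hence
\[
\limsup_{L,L'\to\infty}\ \sup_{\beta>0}|F(\beta,L)(\bU)-F(\beta,L')(\bU)|\le2\epsilon(\ell)
\]
for every $\ell$. So $F(\beta,L)(\bU)$ converges as $L\to\infty$, uniformly in $\beta$. On the other hand, $F(\beta,L)(\bU)$ differs from the ground state energy per site by at most $\beta^{-1}\log4$. These two facts imply all the claimed limits.
\end{proof}

\subsection{The zero modes}
\begin{proof}[Proof of Theorem \ref{thm_zero}]
In this proof the constants may depend on $v$. Put $U=uL^d/\beta$ with $|u|\le7$, so that $U\to0$. By Lemma \ref{lem_RG}, $Z_a=A_{h_*}I_a(u)$, where $I_a(u):=\int e^{W_{h_*}}d\mu_{C_*}$ is analytic in $u$. We will show that
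\begin{equation}\label{eq_cosh}
I_a(u)\to\cosh(u/4)^{2^d}
\end{equation}
uniformly in $u$ and $a$. By Rouch\'e's theorem $Z_a$ then has zeros at $u=\pm2\pi i+o(1)$, uniformly in $a$. Their limit points as $a\to0$ are zeros of $Z_{\beta,L}$.

The polynomial $W_0$ is homogeneous of degree $4$, and a Gaussian convolution does not change the part of the highest degree. So $W_{h_*}-W_0$ vanishes to the second order at $U=0$. The bound \eqref{eq_ind} holds for $U$ in a fixed disk. Writing $\delta:=\delta_{h_*}$, we obtain from the Schwarz lemma
\[
\|W_0\|_\delta\le c|U|L^{-2d},\qquad\|W_{h_*}-W_0\|_\delta\le c|U|^2L^{-2d}.
\]
For polynomials $P_i$ without constant term, the determinant bound gives
\[
\Big|\int P_1\cdots P_n\,d\mu_{C_*}\Big|\le\prod_{i=1}^n4\beta|\Lambda|\,\|P_i\|_\delta.
\]
So the $n$-th term of the exponential series of $I_a$ is at most $c^n/n!$, and it changes by $o(1)$ if $W_{h_*}$ is replaced by $W_0$.

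By \eqref{eq_last}, $L^dC_*$ differs from $L^d\chi_{h_*}\Pi C$ by $O(m(S_{h_*}))=O(|U|)$ at every point. The latter kernel is $1_{x\in2\Z^d}$ times the convolution of $\mathsf s$ with an even function on $a\Z$ of integral $1$. By Lemma \ref{lem_Fourier} this function has a bounded $L^1$-norm and a first moment $O(1/\eta_{h_*})=O(L)=o(\beta)$. Therefore
\[
L^dC_*(X)=1_{x\in2\Z^d}\,\mathsf s(\tau)+o(1),
\]
both at $\tau=0$ and when $\tau/\beta$ stays away from the integers.

The $n$-th term with $W_0$ is $(-u)^n/n!$ times a sum over the classes $[x_1],\dots,[x_n]$. Each summand is an average, over the times and over the points in these classes, of a determinant of order $2n$ with entries from $L^dC_*$. It follows that this term converges to the $n$-th term of the Dyson series for $2^d$ isolated sites with the coupling $u$ at the inverse temperature $1$. One site gives $\frac14\Tr e^{-u(n_\ua-1/2)(n_\da-1/2)}=\cosh(u/4)$. This proves \eqref{eq_cosh}.
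\end{proof}

\section{Non-elliptic fluxes}\label{sec_conv}

In this section the flux is not elliptic and the time is continuous. Limits are taken along the sequence $(\beta,L)=(\beta_i,L_i)$ of Theorem \ref{thm_conv}. Constants may depend on anything but $i$. In the first two subsections we consider a single species of Fermions and drop the spin.

\subsection{An interaction which moves a zero-energy mode}
The trigonometric polynomial $\det\hat E(q)$ does not vanish at $q=\frac\pi2\be_j$. So its zeros form a closed null set. Hence the equal-time covariance $C(0)$ of \eqref{eq_C} converges entry by entry to the operator $P:=\frac12\sgn E$ on $\ell^2(\Z^d)$. This operator is hermitian, and $P(-x,-y)=-P(x,y)$. Call a site even or odd according to the sum of its coordinates. Like $E$, the operator $P$ connects only even sites with odd sites.

Let $V$ be a self-adjoint, $2\Z^d$-periodic interaction of finite range, with the symbol $\mathcal V$. Define its Hartree--Fock kernel $\Sigma$ by requiring that $\sum\opsi_x\Sigma(x,y)\psi_y$ be the quadratic part of $\int\mathcal V(\Psi+\Psi')d\mu_P(\Psi')$. It is hermitian. Let $\hat\Sigma(q)$ be its matrix on the waves $e^{iq\cdot x}w([x])$.

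The use of a path without chords in the next proof is familiar from the reconstruction of a matrix from its principal minors; see \cite{RKT}.

\begin{lemma}\label{lem_move}
There are $q^0\in\R^d$ and distinct sites $x_1,\dots,x_{2m}\in\Z^d$ such that the interaction
\begin{equation}\label{eq_V}
V:=\sum_{z\in2\Z^d/2L\Z^d}\Big(\prod_{l=1}^{2m}\big(n_{z+x_l}-\tfrac12\big)+\prod_{l=1}^{2m}\big(n_{z-x_l}-\tfrac12\big)\Big)
\end{equation}
satisfies $Q\hat\Sigma(q^0)Q\ne0$, where $Q$ is the orthogonal projection on $\ker\hat E(q^0)$.
\end{lemma}
\begin{proof}
Take $\xi\ne0$ with $\det M(\xi)=0$, and let $J:=\{j:\xi_j\ne0\}$. The matrix $M(\xi)$ is a direct sum over the faces of $\{0,1\}^d$ on which the coordinates outside $J$ are fixed. One of the blocks is singular. It exchanges the even and the odd vertices of its face, which are equal in number. So $M(\xi)$ has non-zero null vectors $u$ and $w$ supported on the even and on the odd vertices of one and the same face, respectively.

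Join $x,y\in\Z^d$ by an edge if $P(x,y)\ne0$. Near $q=\frac\pi2\be_j$ the matrix $\sgn\hat E(q)$ is close to $\gamma_j$. Hence each of its entries $(\rho,[\rho+\be_j])$ has a non-zero Fourier coefficient. This means that every $x$ is joined to some site in the class $[x+\be_j]$, for every $j$. So there is a path from $\{x:u([x])\ne0\}$ to $\{y:w([y])\ne0\}$. Take a shortest one. It has an even number of sites $x_1,\dots,x_{2m}$. By minimality,
\begin{align*}
&P(x_l,x_{l'})\ne0\iff|l-l'|=1,\\
&u([x_l])=0\quad(l>1),\qquad w([x_l])=0\quad(l<2m).
\end{align*}

In the Hartree--Fock kernel of $\prod_l\opsi_{x_l}\psi_{x_l}$, the entry $(x_1,x_{2m})$ is
\[
\det\big(P(x_l,x_{l'+1})\big)_{1\le l,l'<2m}=\prod_{l=1}^{2m-1}P(x_l,x_{l+1})=:\pi_0\ne0,
\]
because the matrix is triangular. For the inverted path the corresponding entry is $-\pi_0$. Put $r:=x_1-x_{2m}$. For any vectors $u',w'$ with the same supports as $u,w$, only these two entries contribute to
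\begin{equation}\label{eq_elem}
\langle u',\hat\Sigma(q)w'\rangle=-2i\pi_0\,\overline{u'([x_1])}\,w'([x_{2m}])\sin(q\cdot r).
\end{equation}

The classes $[x_1]$ and $[x_{2m}]$ are different and lie in the same face. So $r_j\ne0$ for some $j\in J$. Set $q^0_j:=\pm\arcsin(s\xi_j/2t_j)$. We can choose a small $s>0$ and the signs so that $0<|q^0\cdot r|<\pi$. Conjugation by the diagonal matrix $(-1)^{\rho_j}$ changes the sign of $\gamma_j$ and fixes the other $\gamma_l$. Thus $\hat E(q^0)$ is conjugate to $sM(\xi)$ by a diagonal matrix, and it has null vectors $u',w'$ with the same supports as $u,w$. For them \eqref{eq_elem} does not vanish at $q^0$.
\end{proof}

\subsection{Growth of the Taylor coefficients}
With the interaction \eqref{eq_V}, define for $x,y\in\Z^d$
\[
B_{xy}:=\tfrac12\big[\psi_x^*,[\psi_y,V]\big],\qquad g(x,y;U):=\frac{\Tr(e^{-\beta(H_0+UV)}B_{xy})}{\Tr e^{-\beta(H_0+UV)}}.
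\]
The symbol of $B_{xy}$ is $\opsi_x\,\partial\mathcal V/\partial\opsi_y$. Its operator norm is bounded uniformly in $x,y,L$. Let $g_n(x,y)$ be the $n$-th Taylor coefficient of $g$ at $U=0$. For an allowed momentum $q$, considered modulo $\pi\Z^d$, set
\[
\hat g_n(q):=\sum_{y\in\{0,1\}^d}\ \sum_{r\in2\Z^d/2L\Z^d}e^{iq\cdot r}g_n(y+r,y).
\]

\begin{lemma}\label{lem_growth}
Let $n$ be odd. Then $\beta^{-n}\hat g_n(q)$ is bounded uniformly in $q$ and $i$. There is $\Gamma_n\ne0$ such that $\beta^{-n}\hat g_n(q)\to\Gamma_n$ for every sequence of allowed momenta with $\beta|q-q^0|\to0$.
\end{lemma}
\begin{proof}
By the Dyson expansion and Wick's theorem, $g_n(x,y)$ is a finite sum of Feynman graphs. They have $n$ internal vertices $\mathcal V$, with times integrated over $[0,\beta]$, and two external vertices $\opsi_x$ and $\partial\mathcal V/\partial\opsi_y$ at the time $0$. The vacuum components cancel. The internal vertices have even degree and the two external ones have odd degree, so the graphs are connected.

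Pass to the spatial momenta, but keep the times. A line carries the matrix $C(\tau,q')$ given by \eqref{eq_C} with $\hat E(q')$ in place of $E$. Its norm is at most $1$. A vertex carries a bounded factor and conserves the momentum modulo $\pi\Z^d$. Choose a spanning tree. The momenta of the lines outside it are independent and are averaged over the allowed values. Together with $q$ they determine the momenta of the tree lines. So each graph is $O(\beta^n)$, which is the first claim.

Suppose that the graph has a cycle through at least two vertices. Choose a spanning tree which omits a line of this cycle. The momentum $q'$ of this line is averaged freely. At least one of its ends is internal, so its time difference is integrated freely. Let $e(q')$ be the least singular value of $\hat E(q')$. Then
\[
\frac1\beta\int_0^\beta\|C(\tau,q')\|\,d\tau\le\min\Big\{1,\frac2{\beta e(q')}\Big\}.
\]
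The average over $q'$ tends to $0$, since $e$ is continuous and positive almost everywhere. So the graph is $o(\beta^n)$, uniformly in $q$.

Each remaining graph is a tree with self-contractions at its vertices. An internal vertex has even degree and cannot be a leaf. So the tree is a path between the two external vertices. The self-contractions turn an internal vertex into $\langle\opsi,\Sigma'\psi\rangle$ and the vertex $\partial\mathcal V/\partial\opsi_y$ into $(\Sigma'\psi)_y$. Here $\Sigma'$ is defined as $\Sigma$, with $C(0)$ in place of $P$, so $\hat\Sigma'\to\hat\Sigma$ uniformly. These are the graphs of a quadratic Hamiltonian. Their sum is the coefficient of $U^n$ in
\[
-\tfrac12\Tr\Big(\hat\Sigma'(q)\tanh\tfrac\beta2\big(\hat E(q)+U\hat\Sigma'(q)\big)\Big).
\]
Up to a sign depending only on $n$, and with $s_0=s_{n+1}=0$, it equals
\[
\beta^n\int_{[0,1]^n}ds\,\Tr\prod_{l=0}^n\Big(\hat\Sigma'(q)\,C(\beta(s_l-s_{l+1}),q)\Big).
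\]

If $\beta|q-q^0|\to0$, the eigenvalues of $\beta\hat E(q)$ which come from $\ker\hat E(q^0)$ tend to $0$, and the others diverge. Hence $C(\beta s,q)\to\frac12Q$ for $0<s<1$. By dominated convergence the limit of $\beta^{-n}\hat g_n(q)$ is
\[
\Gamma_n=\alpha_n\Tr\big(Q\hat\Sigma(q^0)Q\big)^{n+1}
\]
with a universal number $\alpha_n$. The scalar case $\hat E=0$, $\hat\Sigma'=1$ shows that $\alpha_n$ is the $n$-th Taylor coefficient of $-\frac12\tanh\frac u2$, which is non-zero for odd $n$. The trace is positive by Lemma \ref{lem_move}, since the matrix is hermitian and $n+1$ is even.
\end{proof}

\begin{lemma}\label{lem_unb}
Let $R>0$, and assume that $\Tr e^{-\beta(H_0+UV)}$ has no zero in $D(R)$ for any $i$. Then
\[
\sup_i\ \sup_{|U|<R}\ \sup_{y\in\{0,1\}^d,\ r\in2\Z^d}e^{-|r|^{2/3}}|g(y+r,y;U)|^2=\infty.
\]
\end{lemma}
\begin{proof}
Suppose that the supremum is finite, and put $A:=(1+|r|)^{2/3}$. Then $|g(y+r,y;U)|\le ce^A$ in $D(R)$. For real $U$ the function $g$ is an expectation in a state, so $|g|\le c$. In a half-disk the harmonic measure of the arc at the point $U$ is at most $4|U|/(\pi R)$. By the two-constants theorem $g$ is therefore uniformly bounded for $|U|\le R/(2A)$. Cauchy's estimate gives
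\begin{equation}\label{eq_Bern}
|g_n(y+r,y)|\le c_n(1+|r|)^{2n/3}.
\end{equation}

Let $\ell:=\min\{L,\lceil\beta^{5/4}\rceil\}$, so that $\ell/\beta\to\infty$. The Fej\'er weights
\[
p(q):=(L\ell)^{-d}\prod_{j=1}^d\Big|\sum_{s=0}^{\ell-1}e^{2is(q_j-q^0_j)}\Big|^2
\]
form a probability distribution on the allowed momenta modulo $\pi\Z^d$. For $A'\ge1$, the mass at a distance more than $A'/\ell$ from $q^0$ is at most $c/A'$. Taking $A'=(\ell/\beta)^{1/2}$, we see from Lemma \ref{lem_growth} that for odd $n$
\[
\beta^{-n}\sum_qp(q)\hat g_n(q)\to\Gamma_n\ne0.
\]
On the other hand, this sum is a linear combination of the $g_n(y+r,y)$ with $\max_j|r_j|<2\ell$, with coefficients of modulus at most $1$. By \eqref{eq_Bern} it is $O(\ell^{d+2n/3})=O(\beta^{5d/4+5n/6})$. This is a contradiction if $n>15d/2$.
\end{proof}

\subsection{Completion of the counterexample}
\begin{proof}[Proof of Theorem \ref{thm_conv}]
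We restore the spin, and write $V^\sigma$, $B^\sigma_{xy}$ for the above operators built from the spin $\sigma$. Put $O_{xy}:=B^\ua_{xy}B^\da_{yx}$. For a bounded complex sequence $\mathbf c=(c_{\rho,r})$, $\rho\in\{0,1\}^d$, $r\in2\Z^d$, set
\begin{align*}
&O(\mathbf c):=\sum_{y\in\Lambda}\sum_{r\in2\Z^d}c_{[y],r}\,e^{-|r|^{2/3}}(O_{y+r,y}+O_{y-r,y}),\\
&V^L(\bU):=U_1(V^\ua+V^\da)+U_2\big(O(\mathbf c)+O(\mathbf c)^*\big)+iU_3\big(O(\mathbf c)-O(\mathbf c)^*\big).
\end{align*}

We first check that this family belongs to $\mathcal K$, as described in Example \ref{ex_K}. The first term has all the required properties, because the reversal changes the sign of each factor $n-\frac12$ in \eqref{eq_V}. Since $V$ commutes with all the $n_z$, the operator $B^\ua_{xy}$ moves one electron from $y$ to $x$, and $B^\da_{yx}$ moves one from $x$ to $y$. So $O_{xy}$ satisfies (A1) and conserves the number of electrons of each spin. The reversal fixes the double commutators $B^\sigma_{xy}$, and hence their commuting product. The inversion maps $O_{xy}$ to $O_{-x,-y}$, and the exchange of the spins maps it to $O_{yx}$. So both fix $O(\mathbf c)$, as do the translations by $2\Z^d$. Each $O_{xy}$ is a polynomial of bounded degree, with bounded coefficients, in the operators within a bounded distance of $x$ or $y$. The factor $e^{-|r|^{2/3}}$ thus gives (A4) and the required decay. All these properties pass to the adjoint.

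On the axis $\bU=(U,0,0)$ the two spins are independent, and $Z_{\beta,L}$ is the square of the partition function of one species. If the zeros of these functions come arbitrarily close to $U=0$, the theorem holds with any $\mathbf c$. So assume that none of them has a zero in some disk $D(R_0)$.

Let $x-y\in2\Z^d$. The $*$-automorphism $\psi_z\mapsto(-1)^{z_1+\dots+z_d}\psi_{x+y-z}$ fixes $H_0$ and $V$, and maps $B_{xy}$ to $B_{yx}$. Hence $g(x,y;U)=g(y,x;U)$. By the independence of the spins, the expectation of $O_{xy}$ at $(U,0,0)$ is therefore $g(x,y;U)^2$, also for complex $U$. Thus
\begin{equation}\label{eq_fun}
\frac{\langle O(\mathbf c)\rangle_{(U,0,0)}}{|\Lambda|}=2^{1-d}\sum_{y\in\{0,1\}^d}\sum_{r\in2\Z^d}c_{y,r}\,e^{-|r|^{2/3}}g(y+r,y;U)^2.
\end{equation}
For fixed $i$ and $U\in D(R_0)$ this is a bounded linear functional of $\mathbf c\in\ell^\infty$. Apply Lemma \ref{lem_unb} with smaller and smaller radii. We find indices $i_k$ and couplings $U^{(k)}\to0$ for which the norms of these functionals tend to infinity. By the uniform boundedness principle there is one sequence $\mathbf c$ for which \eqref{eq_fun} is unbounded along $(i_k,U^{(k)})$. We fix this $\mathbf c$.

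The left-hand side of \eqref{eq_fun} equals $\frac12(\partial_{U_2}-i\partial_{U_3})F(\beta,L)$ at $(U,0,0)$. If there were $R>0$ such that no $Z_{\beta_i,L_i}$ has a zero in $D(R)^3$, then Lemma \ref{lem_BC} would bound it uniformly in $i$ for $|U|\le R/2$. This contradiction proves the theorem.
\end{proof}

\appendix
\section{Elliptic fluxes in low dimensions}\label{app}

\begin{proof}[Proof of Lemma \ref{lem_ell}]
The matrix $M(\xi)$ is invertible if and only if its block $N(\xi)$ with even rows and odd columns is invertible.

(1): With the rows $00,11$ and the columns $10,01$ we find $\det N(\xi)=\xi_1^2-e^{i\theta_{12}}\xi_2^2$. This gives the claim.

(2): With the rows $000,110,101,011$ and the columns $100,010,001,111$,
\[
N(\xi)=\begin{pmatrix}
\xi_1&\xi_2&\xi_3&0\\
e^{i\theta_{12}}\xi_2&\xi_1&0&e^{-i(\theta_{13}+\theta_{23})}\xi_3\\
e^{i\theta_{13}}\xi_3&0&\xi_1&e^{-i\theta_{12}}\xi_2\\
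0&e^{i\theta_{23}}\xi_3&\xi_2&\xi_1
\end{pmatrix}.
\]
Expanding the determinant and putting $y_j:=\xi_j^2$, we get
\[
\det N(\xi)=p_\theta(y):=\sum_jy_j^2-2\sum_{j<k}y_jy_k\cos\theta_{jk}.
\]
We may assume that $\theta_{jk}\in[0,\pi]$. Since $p_\theta(\be_1)=1$, ellipticity means that $p_\theta>0$ on the connected set $[0,\infty)^3\setminus\{0\}$. On this set $p_\theta$ is non-decreasing in each $\theta_{jk}$, and strictly increasing if $y_jy_k>0$.

Suppose that non-negative angles $\phi_{jk}$ add up to $\pi$. Then there are unit vectors $w_1,w_2,w_3$ in the plane with the mutual angles $\pi-\phi_{jk}$, and their convex hull contains $0$. So $p_\phi(y)=|\sum_jy_jw_j|^2$ is non-negative and vanishes at some $y\ge0$, $y\ne0$.

If $\sum\theta_{jk}\le\pi$, choose such angles with $\phi_{jk}\ge\theta_{jk}$. Then $p_\theta\le p_\phi=0$ at this point $y$, so the flux is not elliptic. If some $\theta_{jk}=0$, then $p_\theta(\be_j+\be_k)=0$. In the remaining case take $\phi=s\theta$ with $s=\pi/\sum\theta_{jk}<1$. Then $p_\theta(y)>p_\phi(y)\ge0$ if at least two coordinates of $y$ are positive, and $p_\theta(y)=|y|^2$ otherwise.

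(3): The plaquette condition gives $\|\gamma_j\gamma_k+\gamma_k\gamma_j\|=|1+e^{i\theta_{jk}}|$. Hence
\[
M(\xi)^2\ge|\xi|^2-\sum_{j<k}|1+e^{i\theta_{jk}}|\,|\xi_j\xi_k|\ge(1-\Theta)|\xi|^2,
\]
which is the estimate \cite[Lemma 2.2 (4)]{K2} and gives the bound on $v$. For the last claim take $\theta_{12}=\theta_{13}=\theta_{23}=\pi/2$ and all the other fluxes equal to $\pi$. Then $\Theta=\sqrt2$. Each $\gamma_j$ with $j\ge4$ anti-commutes with all the others, so
\[
M(\xi)^2=(\xi_1\gamma_1+\xi_2\gamma_2+\xi_3\gamma_3)^2+\sum_{j\ge4}\xi_j^2.
\]
By (2) this is positive definite for $\xi\ne0$.
\end{proof}

\end{document}
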